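\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\hat f}
\newcommand{\ph}{\hat\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{I\!I}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1:}\ \itshape}{\par\medskip}

\title{\bf Curved Flats as Christoffel Pairs\\ in the Light Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the correspondence between curved flats and pairs of
isothermic surfaces. The curved flat equations say that two light cone lifts
form a Christoffel pair, and one differentiation then yields conformal
curvature line coordinates for both surfaces.
\end{abstract}

\section{Introduction}
F.~Burstall, U.~Hertrich-Jeromin, F.~Pedit and U.~Pinkall \cite{BHPP} found
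that a non-degenerate curved flat in the space of point pairs of $S^3$
consists of two isothermic surfaces enveloping a Ribaucour sphere congruence,
and that an isothermic surface in $\R^3$ and its dual generate a loop of such
curved flats. Their proof normalizes a frame by means of a classification of
maximal abelian subspaces and then works through its structure equations.
Later proofs use quaternionic \cite{J} or Clifford algebra \cite{Bu} frames.
The briefest argument we know is the gauge theoretic one of \cite{BDPP}
(cf.~\cite{BP}), but it defines isothermic surfaces by a closed Lie algebra
valued 1-form. To reach the statement above one must still turn that form into
a holomorphic quadratic differential commuting with the second fundamental
form, integrate its square root, and recover the sphere congruence from a
parallel line bundle (cf.~\cite{Bu2}).

Here we pass directly from the definition of a curved flat to the classical
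conclusion. We diagonalize one symmetric $2\times2$ matrix and differentiate
the identities (\ref{key}) below. This gives the coordinates and the Ribaucour
property together, with no classification, no Gau\ss--Codazzi equations and no
complex structure. The same lemma, read in $\R^3$, serves for the converse.
The only existence theorems used are those of Poincar\'e and Frobenius.

It is the route that is offered as new, not the results.\footnote{The
statement of our lemma is essentially Christoffel's theorem \cite{Ch},
extended to higher codimension in \cite{Pa}. The forms $\omega_i$ of its proof
appear in \cite{BHPP} and \cite{J}, where their closedness is read off from
structure equations. Dual lifts of a pair of nets are used in discrete
geometry \cite{BCHPR}, and (\ref{key}) is a form of the Moutard transformation
(cf.~\cite{BS}). The converse follows the idea of the $\fp$-flat maps of
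\cite{Bu}. The treatment of Calapso's equation in \cite{BHPP} is a separate
result and is not revisited.} We begin by writing out the equations of

\section{Curved Flats}\label{flats}
All maps are smooth and all statements are local: $M$ is a surface, which we
shrink to a disc when necessary. Write Minkowski space as
$\R^5_1=\R^3\oplus\operatorname{span}\{e_4,e_5\}$, an orthogonal sum with
$e_4,e_5$ null and $\ip{e_4}{e_5}=1$. The space-like 3-planes form the
symmetric space $G/K=O_1(5)/(O(3)\times O_1(2))$. In
$\mathfrak{o}_1(5)=\fk\oplus\fp$, the elements of $\fk$ preserve the two
summands of $\R^5_1$ and those of $\fp$ interchange them. We put
$(a\wedge b)w=\ip aw b-\ip bw a$, and write $\alpha_X$ for the value of a
1-form $\alpha$ on $X$.

\begin{stmt}{Definition}
{\rm (\cite{FP}, \cite{BHPP}).} Let $\gamma=F\R^3:M\to G/K$, where $F:M\to G$
and $F^{-1}dF=\Phi_\fk+\Phi_\fp$. Then $\gamma$ is a {\sc curved flat} if, at
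each point, the values of $\Phi_\fp$ commute. It is {\sc non-degenerate} if
the metric $\tr(\Phi_\fp(X)\Phi_\fp(Y))$, a constant multiple of the one
induced by the Killing form, is non-degenerate.
\end{stmt}

For any map $\gamma$, the bundle $W=\gamma$ has its orthogonal complement
spanned by the null vectors $f=Fe_4$ and $\fh=Fe_5$, with $\ip f\fh=1$. Hence
\[
 df=\nu f+\alpha,\qquad d\fh=-\nu\fh+\beta,
\]
where $\nu=\ip{df}{\fh}$ and $\alpha,\beta$ take values in $W$. The form
$\Theta=F\Phi_\fp F^{-1}$ is skew, interchanges $W$ and $W^\perp$, and sends
$f$ to $\alpha$ and $\fh$ to $\beta$. So
\begin{equation}\label{theta}
 \Theta=\fh\wedge\alpha+f\wedge\beta ,
\end{equation}
and, for $w\in W$,
\begin{align*}
 \Theta_X\Theta_Yf&=-\ip{\beta_X}{\alpha_Y}f-\ip{\alpha_X}{\alpha_Y}\fh,\\
 \Theta_X\Theta_Y\fh&=-\ip{\beta_X}{\beta_Y}f-\ip{\alpha_X}{\beta_Y}\fh,\\
 \Theta_X\Theta_Yw&=-\ip{\beta_Y}{w}\alpha_X-\ip{\alpha_Y}{w}\beta_X .
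\end{align*}
These expressions are symmetric in $X$ and $Y$, that is, $\gamma$ is a curved
flat, exactly when
\begin{equation}\label{C}
 \ip{\alpha_X}{\beta_Y}=\ip{\alpha_Y}{\beta_X}
 \qquad\text{and}\qquad
 \alpha_X\wedge\beta_Y=\alpha_Y\wedge\beta_X .
\end{equation}
In that case $\tr(\Theta_X\Theta_Y)=-4h(X,Y)$, where
$h(X,Y):=\ip{\alpha_X}{\beta_Y}$.

Since $d\nu(X,Y)=\ip{\alpha_Y}{\beta_X}-\ip{\alpha_X}{\beta_Y}$, the first
equation in (\ref{C}) gives $\nu=dv$. Replacing $(f,\fh)$ by
$(e^{-v}f,e^v\fh)$, we may therefore assume
\begin{equation}\label{par}
 df=\alpha,\qquad d\fh=\beta .
\end{equation}
Now (\ref{C}) is a condition on the differentials of two maps into a vector
space. It is the one that Christoffel's duality imposes on

\section{Isothermic Surfaces}
A surface is {\em isothermic} if it has conformal curvature line coordinates.
We regard $S^3$ as the projectivized light cone of $\R^5_1$, and a unit
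space-like vector $n$ as the sphere cut out by $n^\perp$. A map $f$ into the
light cone represents an immersion if $\ip{df}{df}$ is positive definite, and
{\em envelops} a sphere congruence $n$ if $\ip fn=0$ and $\ip{df}n=0$. Its
conformal structure is then that of $\ip{df}{df}$, and its principal
directions are the orthogonal pairs that diagonalize
$\ip{df}{dn}$.\footnote{For $\varphi:M\to\R^3$ with unit normal $N$ and
fundamental forms $I$, $\II$, put $f_0=\varphi+e_4-\frac12|\varphi|^2e_5$ and
$n_0=N-\ip N\varphi e_5$. Every lift of this surface is $f=cf_0$, and every
enveloped congruence is $n=\pm n_0+sf_0$, with functions $c\neq0$ and $s$.
Then $\ip{df}{df}=c^2I$ and $-\ip{df}{dn}=c(\pm\II-sI)$.} A congruence is
{\em Ribaucour} if the curvature lines of its two envelopes correspond.

\begin{stmt}{Lemma}
Let $f,\fh$ be maps from $M$ to $\R^3$ or to $\R^5_1$ whose differentials take
values in a bundle $W$ of positive definite 3-planes. Then $\alpha=df$ and
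$\beta=d\fh$ satisfy {\rm(\ref{C})} with $h$ non-degenerate if and only if
\begin{equation}\label{nf}
 df=e^u(t_1dx+t_2dy),\qquad d\fh=e^{-u}(-t_1dx+t_2dy)
\end{equation}
for some coordinates $(x,y)$, function $u$ and orthonormal basis $t_1,t_2,n$
of $W$. Whenever {\rm(\ref{nf})} holds, we have
\begin{equation}\label{dt}
 \partial_yt_1=u_xt_2,\qquad \partial_xt_2=u_yt_1,
\end{equation}
and there are functions $k_1,k_2$ such that
\begin{equation}\label{ff}
\begin{aligned}
 \ip{df}{df}&=e^{2u}(dx^2+dy^2),&
   -\ip{df}{dn}&=e^{2u}(k_1dx^2+k_2dy^2),\\
 \ip{d\fh}{d\fh}&=e^{-2u}(dx^2+dy^2),&
   -\ip{d\fh}{dn}&=-k_1dx^2+k_2dy^2 .
\end{aligned}
\end{equation}
\end{stmt}

\noindent{\em Proof.} Clearly (\ref{nf}) implies (\ref{C}), with
$h=-dx^2+dy^2$. Conversely, if $h$ is non-degenerate then $\alpha$ is
injective, so $\ip\alpha\alpha$ is positive definite. Choose a tangent basis
$X,Y$ that is orthonormal for this metric and diagonalizes $h$. Put
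$t_1=\alpha_X$, $t_2=\alpha_Y$, and let $n$ complete the basis of $W$. Then
$\beta_X=at_1+rn$ and $\beta_Y=bt_2+sn$ with $ab\neq0$, and the second
equation in (\ref{C}) reads
\[
 (a+b)\,t_1\wedge t_2+s\,t_1\wedge n-r\,t_2\wedge n=0 .
\]
Thus $r=s=0$ and $a=-b$. As the eigenvalues $a,b$ are distinct, the basis can
be chosen smoothly, and we order it so that $b=e^{-2u}>0$. Let
$\omega_1,\omega_2$ be $e^{-u}$ times the dual basis. Then
$df=e^u(t_1\omega_1+t_2\omega_2)$ and
$d\fh=e^{-u}(-t_1\omega_1+t_2\omega_2)$, or equivalently
\begin{equation}\label{key}
 2t_1\omega_1=e^{-u}df-e^ud\fh,\qquad 2t_2\omega_2=e^{-u}df+e^ud\fh .
\end{equation}
The exterior derivative of each right hand side is $-du$ wedged with the
other one, so
\begin{equation}\label{dkey}
\begin{aligned}
 t_1\,d\omega_1+dt_1\wedge\omega_1&=-t_2\,du\wedge\omega_2,\\
 t_2\,d\omega_2+dt_2\wedge\omega_2&=-t_1\,du\wedge\omega_1 .
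\end{aligned}
\end{equation}
Pairing the $i$-th equation with $t_i$ gives $d\omega_i=0$. Hence
$\omega_1=dx$ and $\omega_2=dy$, which is (\ref{nf}), and what is left of
(\ref{dkey}) is (\ref{dt}). Finally, (\ref{dt}) gives
$\ip{n_y}{t_1}=\ip{n_x}{t_2}=0$. So we may write $\ip{dn}{t_1}=-e^uk_1dx$ and
$\ip{dn}{t_2}=-e^uk_2dy$, and (\ref{ff}) follows. \hfill$\square$

\medskip
Apply the lemma to the lifts (\ref{par}) of a curved flat. The vector $n$ is
orthogonal to $f$, $\fh$, $df$ and $d\fh$, and all four forms in (\ref{ff})
are diagonal. We have proved the

\begin{stmt}{Theorem}
The two maps $f,\fh$ into $S^3$ determined by a non-degenerate curved flat
$\gamma:M\to G/K$ are isothermic immersions with common conformal curvature
line coordinates. They envelop a Ribaucour sphere congruence $n$, and for
suitable lifts their fundamental forms are {\rm(\ref{ff})}.\footnote{No
assumption on umbilics has been made.}
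\end{stmt}

For the converse, let $\varphi:M\to\R^3$ be isothermic, with unit normal $N$
and
\[
 I=e^{2u}(dx^2+dy^2),\qquad \II=e^{2u}(k_1dx^2+k_2dy^2).
\]
Its {\em dual} $\ph$ is defined by\footnote{The form is closed: since $\II$ is
diagonal, $\varphi_{xy}$ is tangential, and differentiating $I$ gives
$\varphi_{xy}=u_y\varphi_x+u_x\varphi_y$.}
$d\ph=e^{-2u}(-\varphi_xdx+\varphi_ydy)$. This says that $(\varphi,\ph)$
satisfies (\ref{nf}) with $t_1=e^{-u}\varphi_x$ and $t_2=e^{-u}\varphi_y$.
Consider the closed $\fp$-valued form
\begin{equation}\label{psi}
 \Psi=e_5\wedge d\varphi+e_4\wedge d\ph .
\end{equation}
It has the shape (\ref{theta}), and $\alpha=d\varphi$, $\beta=d\ph$ satisfy
(\ref{C}). By the calculation in Section~\ref{flats} its values commute, and
$\tr(\Psi\Psi)=4(dx^2-dy^2)$. For every $\lambda\in\R$, both terms of the
Maurer--Cartan equation for $\lambda\Psi$ therefore vanish, and we can solve
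\[
 F_\lambda^{-1}dF_\lambda=\lambda\Psi,\qquad F_\lambda(p_0)=1
\]
for $F_\lambda:M\to G$, where $p_0$ is a base point. If $\lambda\neq0$ then,
by definition, $\gamma_\lambda=F_\lambda\R^3$ is a non-degenerate curved flat.

To obtain the loop of forms of \cite{CGS} and \cite{BHPP}, let $H:M\to K$ have
columns $t_1,t_2,N,e_4,e_5$. The frame $F_\lambda H$ of $\gamma_\lambda$ has
Maurer--Cartan form $H^{-1}dH+\lambda H^{-1}\Psi H$, which by
(\ref{nf})--(\ref{ff}) is
\begin{equation}\label{loop}
\mbox{\footnotesize$\displaystyle
\begin{pmatrix}
 0&u_ydx-u_xdy&-e^uk_1dx&\lambda e^udx&-\lambda e^{-u}dx\\
 u_xdy-u_ydx&0&-e^uk_2dy&\lambda e^udy&\lambda e^{-u}dy\\
 e^uk_1dx&e^uk_2dy&0&0&0\\
 \lambda e^{-u}dx&-\lambda e^{-u}dy&0&0&0\\
 -\lambda e^udx&-\lambda e^udy&0&0&0
\end{pmatrix}$}.
\end{equation}
To recover the surfaces, translate them so that
$\varphi(p_0)=\ph(p_0)=0$. We have $F_0=1$, and differentiating
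$dF_\lambda=\lambda F_\lambda\Psi$ at $\lambda=0$ gives
$d(\partial_\lambda F_\lambda|_{\lambda=0})=\Psi$. Hence Sym's formula
\begin{equation}\label{sym}
 (\partial_\lambda F_\lambda)F_\lambda^{-1}\big|_{\lambda=0}
 =e_5\wedge\varphi+e_4\wedge\ph
\end{equation}
holds. It is unchanged if $F_\lambda$ is replaced by
$F_\lambda H$.\footnote{Thus $F_\lambda e_4=e_4+\lambda\varphi+O(\lambda^2)$
and $F_\lambda e_5=e_5+\lambda\ph+O(\lambda^2)$. Projected stereographically
from $e_5$ and $e_4$ respectively, and magnified by $1/\lambda$, the two
surfaces of $\gamma_\lambda$ tend to $\varphi$ and $\ph$ as $\lambda\to0$.}

No curved flat is missed by this construction. If $F$ frames a non-degenerate
one, the $\fk$-part of its Maurer--Cartan equation is
$d\Phi_\fk+\frac12[\Phi_\fk\wedge\Phi_\fk]=0$, because the values of
$\Phi_\fp$ commute. So $\Phi_\fk=\kappa^{-1}d\kappa$ with $\kappa:M\to K$, and
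the frame $F\kappa^{-1}$ has the Maurer--Cartan form
$\Psi=\kappa\Phi_\fp\kappa^{-1}$. This form is $\fp$-valued with commuting
values, hence closed, hence of the form (\ref{psi}) for some
$\varphi,\ph:M\to\R^3$. Their differentials satisfy (\ref{C}) with $h$
non-degenerate, and the lemma shows that $\varphi$ is isothermic with dual
$\ph$. Altogether we obtain the

\begin{stmt}{Theorem}
For an isothermic surface $\varphi:M\to\R^3$ with dual $\ph$, the forms
{\rm(\ref{loop})} are integrable, and for $\lambda\neq0$ they frame
non-degenerate curved flats $\gamma_\lambda$. The two surfaces are recovered
by {\rm(\ref{sym})}. Up to the action of $G$, every non-degenerate curved flat
is locally the $\gamma_1$ of such a pair.
\end{stmt}

The correspondence is often quoted in a further form, which also follows from
(\ref{C}): non-degenerate curved flats are the classical

\section{Darboux Pairs}
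Two pointwise distinct immersions $f,\fh$ into $S^3$ form a {\em Darboux pair}
\cite{D} if they induce the same conformal structure and envelop a Ribaucour
sphere congruence $n$. One excludes the trivial case in which, on some open
set, the planes $\operatorname{span}\{f,\fh\}$ contain a fixed vector
$c\neq0$; there $\fh$ is the image of $f$ under the reflection in $c$. A
non-degenerate curved flat is never trivial: differentiating $c=af+b\fh$ would
give $a\alpha+b\beta=0$, against (\ref{nf}). So it is a Darboux pair.

For the other direction we make the same distinction of cases as \cite{J}.
Take a Darboux pair, normalized by $\ip f\fh=1$, and put
$W=\{f,\fh\}^\perp$. The forms $\alpha$, $\beta$ and $dn$ take values in the
plane $E=W\cap n^\perp$, and $\alpha,\beta$ are isomorphisms onto $E$. At a
point where $dn\neq0$, let $X,Y$ be common principal directions with
$dn_X\neq0$. Both $\alpha_Y$ and $\beta_Y$ are orthogonal to $dn_X$, so they
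are parallel. Then so are their normals $\alpha_X$ and $\beta_X$ in $E$. By
conformality,
\[
 \beta_X=a\alpha_X,\qquad\beta_Y=\pm a\alpha_Y,\qquad a\neq0 .
\]
The sign is that of $\det(\beta\circ\alpha^{-1})$, so a plus sign would
persist on an open set. There $\beta=a\alpha$, so $\nu$ is closed and we may
assume (\ref{par}). From $d\fh=a\,df$ we get $da\wedge df=0$, so $a$ is
constant, and so is $\fh-af$. This is the trivial case. The sign is therefore
minus, and (\ref{C}) holds wherever $dn\neq0$. If such points are dense it
holds everywhere, and $h$ is non-degenerate because $\alpha,\beta$ are
isomorphisms onto $E$. This proves the

\begin{stmt}{Theorem}
Every non-degenerate curved flat is a Darboux pair. Every Darboux pair whose
sphere congruence is constant on no open set\/\footnote{For two pieces of one
fixed sphere the Ribaucour condition is void.} is a non-degenerate curved
flat; in particular, both of its surfaces are isothermic.
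\end{stmt}

When $u=0$ the identities (\ref{key}) can be integrated at sight, which
provides an

\section{Example}
In this case $f-\fh$ depends only on $x$ and $f+\fh$ only on $y$. Accordingly,
split $\R^5_1=\R^3_1\oplus\R^2$. Let $a(x)$ be a curve in the hyperbolic plane
$\ip aa=-2$ of $\R^3_1$, and let $b(y)$ run through the circle $\ip bb=2$ in
$\R^2$, both with speed $2$. Then
\[
 f=\tfrac12(b+a),\qquad \fh=\tfrac12(b-a)
\]
are null with $\ip f\fh=1$, and satisfy (\ref{par}) and (\ref{nf}) with
$t_1=\frac12a'$ and $t_2=\frac12b'$. The resulting curved flat consists of the
surface of revolution with meridian $a$ and its image under the half turn
$b\mapsto-b$. This is the pair obtained in \cite{BHPP} by way of Calapso's
equation.

\end{document}
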